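\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\CI}{\mathfrak{C}_{\mathrm{I}}}
\newcommand{\CII}{\mathfrak{C}_{\mathrm{II}}}
\newcommand{\mfW}{\mathfrak{W}}
\newcommand{\mfF}{\mathfrak{F}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\ti}{\tilde{\imath}}
\newcommand{\tj}{\tilde{\jmath}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}(\mu\nu\rho)}}

\begin{document}

\title{Optimal curvature hypotheses for the complex Goldberg--Sachs theorem\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
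\maketitle

\begin{abstract}
Let $\mcN$ be a distribution of maximal totally null planes on a complex Riemannian manifold of dimension $n\geq5$. Taghavi-Chabert proved that $\mcN$ and $\mcN^\perp$ are integrable if the Weyl tensor is algebraically special with respect to $\mcN$ and otherwise generic, and if the Cotton--York tensor is suitably degenerate. We remove the hypothesis on the Cotton--York tensor for every $n\geq 5$.

For $n\geq9$ we also replace algebraic speciality by the weaker condition $C(\mcN^\perp,\mcN,\mcN,\mcN)=0$. This condition is necessary for integrability, so it generically characterises integrability. This answers a question of Taghavi-Chabert. The bound is sharp: for $5\leq n\leq8$, no algebraic genericity assumption makes the condition sufficient. The positive results hold in every real signature, and give a generic converse to Gray's curvature identity for Hermitian manifolds of dimension at least ten.
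\end{abstract}

\section{Introduction and motivation}
On a four-dimensional Einstein spacetime, the Goldberg--Sachs theorem \cite{GS62} matches shearfree congruences of null geodesics with repeated principal null directions of the Weyl tensor. Its complex form concerns the integrability of totally null $2$-planes. There the Einstein equations can be relaxed to a condition on the Cotton--York tensor \cite{KT62,RS63}; see \cite{GHN09} for a sharp version.

In dimension $n=2m+\epsilon$, $\epsilon\in\{0,1\}$, the corresponding object is an \emph{almost null structure}, that is, a holomorphic distribution $\mcN$ of totally null $m$-planes. It is called \emph{integrable} if both $\mcN$ and $\mcN^\perp$ are. Integrability forces the Weyl tensor to satisfy
\begin{align}\label{eq-I}
C(X,Y,Z,W)&=0 &&\text{for all } X\in\mcN^\perp,\ Y,Z,W\in\mcN ,
\end{align}
see \cite{HM88,TC12}. By analogy with the Petrov classification we call this \emph{type I}. We call the stronger condition
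\begin{align}\label{eq-II}
C(X,Y,Z,\cdot)&=0 &&\text{for all } X,Y\in\mcN^\perp,\ Z\in\mcN
\end{align}
\emph{type II}. Following the five-dimensional study \cite{TC11}, Taghavi-Chabert \cite[Theorem 1.1]{TC12} proved for all $n\geq5$ that $\mcN$ is integrable if $C$ is of type II and otherwise generic, and the Cotton--York tensor satisfies
\begin{align}\label{eq-CY}
A(Z,X,Y)&=0 &&\text{for all } X,Y\in\mcN^\perp,\ Z\in\mcN .
\end{align}
He also showed that integrability and \eqref{eq-CY} do not imply \eqref{eq-II}, so there is a gap between the necessary and the sufficient conditions. In the remark closing Section 4.1 of \cite{TC12}, he observed that the Bianchi identity does not make \eqref{eq-I} sufficient in low dimensions, and asked what happens in high dimensions.

Later work has reformulated \eqref{eq-II} \cite{Bat13,BC13} and refined the classification of curvature and intrinsic torsion \cite{TC16,TC17}. As far as we know, the theorem of \cite{TC12} has remained the strongest general integrability criterion of this kind, and the question has remained open. We prove the following.

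\begin{thm}\label{thm-main}
Let $\mcN$ be an almost null structure on a connected complex Riemannian manifold $(\mcM,g)$ of dimension $n\geq5$.
\begin{enumerate}
\item[(a)] If the Weyl tensor is of type II and otherwise generic, then $\mcN$ is integrable. Condition \eqref{eq-CY} follows.
\item[(b)] If $n\geq9$ and the Weyl tensor is of type I and otherwise generic, then $\mcN$ is integrable.
\item[(c)] For each $n\in\{5,6,7,8\}$, statement (b) is false, whichever proper algebraic set of type I tensors is excluded as non-generic.
\end{enumerate}
\end{thm}

In (a) and (b), `otherwise generic' means that, at one point at least, the Weyl tensor lies outside a proper algebraic subset of the tensors of the given type. This subset is explicit (Definition \ref{def-regular}), and for $n\geq6$ it is the locus where a linear map fails to be injective. Some such assumption is unavoidable (Section \ref{sec-generic}). The curvature condition in (b) cannot be weakened, since it is necessary. Part (a) has no analogue in four dimensions, where the Cotton--York hypothesis is essential.

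The idea of reading the Bianchi identity as a linear system for the connection coefficients is taken from \cite{TC12}. We use the components of that identity in which the Cotton--York tensor is absent or can be eliminated, and test them on tensors for which the system decouples. The Bianchi identity is used in a similar way in the theory of curvature homogeneous spaces, e.g.\ \cite{KP94}. In five dimensions we also need the Ricci identity, whose usefulness there has been noticed before (see the discussion in \cite{BC13}). Part (c) requires more than a count of equations, because conditions of higher order could still force integrability. We rule this out by constructing metrics.

Section \ref{sec-algebra} sets up the algebra and defines genericity. Section \ref{sec-geometry} derives integrability from it. Section \ref{sec-GS} shows that generic tensors exist, which proves (a) and (b). Section \ref{sec-low} proves (c). Section \ref{sec-further} treats multiple null structures and real manifolds.

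\section{Algebraic preliminaries}\label{sec-algebra}
\subsection{Heights}
Let $(V,g)$ be a complex inner product space of dimension $n=2m+\epsilon\geq5$, and let $N$ be a totally null $m$-plane. An \emph{adapted basis} consists of vectors $\xi_i,\xi_{\ti}$ ($1\leq i\leq m$) and, if $\epsilon=1$, a vector $\xi_0$. The $\xi_i$ span $N$, and the only non-zero products are $g(\xi_i,\xi_{\ti})=g(\xi_0,\xi_0)=1$. The dual basis is $\theta^i,\theta^{\ti},\theta^0$.

Greek indices run over the whole basis. The indices $i,j,l$ run over $1,\dots,m$. The indices $a,b,c,d,e$ run over $1,\dots,m$ and, if $\epsilon=1$, also $0$; thus the $\xi_a$ span $N^\perp$.

Give the indices $i$, $0$, $\ti$ the \emph{heights} $1$, $0$, $-1$. The height of a component of a covariant tensor $T$ is the sum of the heights of its indices. We write $T^{[w]}$ and $T^{[\geq w]}$ for the parts of $T$ of height $w$ and of height at least $w$. Since $g$ has height $0$, heights add under products and contractions. Conditions \eqref{eq-I} and \eqref{eq-II} define the spaces of Weyl tensors
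\[
\CI=\{C: C^{[\geq3]}=0\},\qquad \CII=\{C: C^{[\geq1]}=0\}.
\]
These are the fibres of the bundles $\mathcal{C}^{-1-\epsilon}$ and $\mathcal{C}^0$ of \cite{TC12}.

For $\phi\in\so(V)$ put $\phi_{\mu\nu}=g(\phi\xi_\mu,\xi_\nu)$ and $(\phi\cdot T)(X,Y,\dots)=-T(\phi X,Y,\dots)-T(X,\phi Y,\dots)-\cdots$. Let $\mfW$ be the space of tensors $\gamma_{\mu\nu\rho}=-\gamma_{\mu\rho\nu}$ with $\gamma=\gamma^{[\geq2]}$. Their only non-zero components are the $\gamma_{abc}$ with at most one index $0$. We regard each $\gamma_\mu$ as an element of $\so(V)$. Note that $\gamma_\mu\cdot\theta^i=0$.

\subsection{The Bianchi map}
For $\gamma\in\mfW$ and an algebraic curvature tensor $R$, define
\[
B(\gamma,R)_{\mu\nu\rho|\sigma\tau}=\cyc(\gamma_\mu\cdot R)_{\nu\rho\sigma\tau}.
\]
For symmetric forms $s,t$, and a tensor $E_{\mu\nu\sigma}$ skew in $\mu,\nu$, put
\begin{align*}
(s\owedge t)_{\mu\nu\rho\sigma}&=s_{\mu\rho}t_{\nu\sigma}+t_{\mu\rho}s_{\nu\sigma}-s_{\mu\sigma}t_{\nu\rho}-t_{\mu\sigma}s_{\nu\rho},\\
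(s\wedge E)_{\mu\nu\rho|\sigma\tau}&=\cyc(E_{\mu\nu\sigma}s_{\rho\tau}-E_{\mu\nu\tau}s_{\rho\sigma}),\\
(Dt)_{\mu\nu\sigma}&=(\gamma_\mu\cdot t)_{\nu\sigma}-(\gamma_\nu\cdot t)_{\mu\sigma}.
\end{align*}
We also write $\alpha\odot\beta=\alpha\otimes\beta+\beta\otimes\alpha$ for covectors. The Leibniz rule gives
\begin{equation}\label{eq-Leibniz}
B(\gamma,s\owedge t)=s\wedge Dt+t\wedge Ds.
\end{equation}
Tensors of the form $g\wedge E$ are called \emph{pure trace}. They have no components of height $\geq4$. Since $Dg=0$, replacing $R$ by its Weyl part changes $B(\gamma,R)$ by a pure trace tensor. It also leaves $R^{[\geq3]}$ unchanged. We may therefore test the conditions below on curvature tensors that are not tracefree.

When $n=5$ we need the quadratic form
\[
Q(\gamma)=\gamma_{110}\gamma_{220}-\gamma_{120}\gamma_{210}-(\gamma_{120}-\gamma_{210})\gamma_{012}.
\]

\begin{defn}\label{def-regular}
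A tensor $C\in\CI$ is \emph{I-regular} if the linear map $\gamma\mapsto B(\gamma,C)^{[\geq4]}$ is injective on $\mfW$.

A tensor $C\in\CII$ is \emph{II-regular} if there is no non-zero $\gamma\in\mfW$, of pure height $3$ or of pure height $2$, such that $B(\gamma,C^{[0]})$ is pure trace and, in case $n=5$, $Q(\gamma)=0$.
\end{defn}

Both conditions are Zariski open. Indeed, the offending pairs $(C,[\gamma])$ form a closed set, and $[\gamma]$ ranges over a projective space.

Both are also independent of the adapted basis. A change of adapted basis is a product of two maps: one preserves heights and rescales $Q$, and the other alters a tensor only by terms of lower height.

\section{The geometry of almost null structures}\label{sec-geometry}
Let $\xi_\mu$ now be a local frame adapted to an almost null structure $\mcN$. Put $\Gamma_{\mu\nu\rho}=g(\nabla_{\xi_\mu}\xi_\nu,\xi_\rho)$ and $\gamma=\Gamma^{[\geq2]}$. Our curvature convention is $R(X,Y,Z,W)=g([\nabla_X,\nabla_Y]Z-\nabla_{[X,Y]}Z,W)$.

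\begin{lem}[\cite{TC12}]\label{lem-int}
$\mcN$ is integrable if and only if $\gamma=0$. In that case the Weyl tensor is of type I.
\end{lem}
\begin{proof}
We have $[\mcN,\mcN]\subset\mcN^\perp$ exactly when $\Gamma_{ijl}$ is symmetric in $i,j$. As it is skew in $j,l$, this means $\Gamma_{ijl}=0$. The remaining conditions are $\Gamma_{ij0}=\Gamma_{ji0}$ and $\Gamma_{0ij}=-\Gamma_{ij0}$, and together they force both tensors to vanish.

Next, $R_{\mu\nu\rho\sigma}$ is the sum of $\xi_\mu(\Gamma_{\nu\rho\sigma})-\xi_\nu(\Gamma_{\mu\rho\sigma})$ and of contractions of $\Gamma\otimes\Gamma$. In height $\geq3$, every term involves a component of $\gamma$.
\end{proof}

\begin{prop}\label{prop-reg}
Suppose that the Weyl tensor is everywhere of type I and is I-regular at a point $p$, or that it is everywhere of type II and is II-regular at $p$. Then $\mcN$ is integrable near $p$. In the second case \eqref{eq-CY} holds near $p$.
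\end{prop}
\begin{proof}
Work in a neighbourhood of $p$ on which $C$ is regular. Let $w=2$ in the first case and $w=0$ in the second, so that $C^{[\geq w+1]}=0$. Consider a component of height $\geq w+2$ of
\[
(\nabla_\mu C)_{\nu\rho\sigma\tau}=\xi_\mu(C_{\nu\rho\sigma\tau})+(\Gamma_\mu\cdot C)_{\nu\rho\sigma\tau}.
\]
The first term vanishes, because $\nu\rho\sigma\tau$ has height $\geq w+1$. Only $\gamma$ contributes to the second term. The Bianchi identity says that the cyclic sum of $\nabla C$ over $\mu\nu\rho$ is pure trace, the trace being the Cotton--York tensor. Hence $B(\gamma,C)^{[\geq w+2]}$ is pure trace.

If $w=2$, this says $B(\gamma,C)^{[\geq4]}=0$, so $\gamma=0$.

If $w=0$, the part of height $3$ is $B(\gamma^{[3]},C^{[0]})$. So $\gamma^{[3]}=0$ throughout the neighbourhood. The part of height $2$ is then $B(\gamma^{[2]},C^{[0]})$, and $\gamma=0$ follows if $n\geq6$. For $n=5$, note that $\nabla_{\xi_i}\xi_j\equiv\gamma_{ij0}\xi_0$ modulo $\mcN$. Therefore
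\[
0=R_{1212}=-g(\nabla_{\xi_2}\xi_1,\nabla_{\xi_1}\xi_2)+g(\nabla_{\xi_1}\xi_1,\nabla_{\xi_2}\xi_2)-g(\nabla_{[\xi_1,\xi_2]}\xi_1,\xi_2)=Q(\gamma),
\]
and again $\gamma=0$.

Finally, $\gamma=0$ gives $(\nabla C)^{[\geq2]}=0$ in the second case. The Cotton--York tensor is a multiple of the divergence of $C$, so $A^{[\geq2]}=0$. This is \eqref{eq-CY}.
\end{proof}

By the identity theorem, the conclusions extend to all of a connected $\mcM$.

\section{The Goldberg--Sachs theorem}\label{sec-GS}
To prove parts (a) and (b) of Theorem \ref{thm-main}, it remains to exhibit one regular tensor in each case.

Put $\pi_i=\theta^i\odot\theta^{\ti}$ and $\pi_0=\theta^0\otimes\theta^0$, so that $g=\sum_a\pi_a$. For $t=\sum_a\lambda_a\pi_a$ and $\phi\in\so(V)$ we have $(\phi\cdot t)_{ab}=(\lambda_a-\lambda_b)\phi_{ab}$. Hence
\begin{equation}\label{eq-Dt}
(Dt)_{abd}=(\lambda_b-\lambda_d)\gamma_{abd}-(\lambda_a-\lambda_d)\gamma_{bad}.
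\end{equation}

\subsection{Type I in dimensions at least ten}
Let $k_{ia}=ia+i^2a^2$, so that $k_{ia}-k_{ib}=i(a-b)(1+i(a+b))$. Consider the tensor of height $2$
\[
R_1=\sum_{i,a}k_{ia}\,(\theta^i\otimes\theta^i)\owedge\pi_a .
\]
Since $D(\theta^i\otimes\theta^i)=0$, equations \eqref{eq-Leibniz} and \eqref{eq-Dt} give the following components of $B=B(\gamma,R_1)$, all of height $\geq4$:
\begin{align}
B_{abi|di}&=(k_{ib}-k_{id})\gamma_{abd}-(k_{ia}-k_{id})\gamma_{bad} &&(a,b,d,i\text{ distinct}),\label{eq-E1}\\
-B_{aji|ji}&=(k_{ia}-k_{ij})\gamma_{jaj}+(k_{ja}-k_{ji})\gamma_{iai} &&(a,i,j\text{ distinct}).\label{eq-E2}
\end{align}
Components with five distinct indices from $\{0,\dots,m\}$ vanish.

\begin{lem}\label{lem-R1}
\begin{enumerate}
\item[(i)] Fix $a$, and let $i,j,l$ be distinct and different from $a$. If the three expressions \eqref{eq-E2} formed from pairs among $i,j,l$ vanish, then $\gamma_{iai}=\gamma_{jaj}=\gamma_{lal}=0$.
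\item[(ii)] Fix distinct $a,b,d,i$. The expressions \eqref{eq-E1} vanish for all orderings of $a,b,d$ if and only if $(k_{ib}-k_{id})\gamma_{abd}$ is invariant under permutations of $a,b,d$.
\item[(iii)] If \eqref{eq-E1} vanishes for two values of $i$, then $\gamma_{abd}=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) With $y_j=(a-j)\gamma_{jaj}/j$, the equation reads
\[
(1+i(a+j))\,y_j+(1+j(a+i))\,y_i=0.
\]
So $y_j$ is a negative multiple of $y_i$. Going round the triangle $i,j,l$ shows that $y_i$ is a negative multiple of itself, and hence zero.

(ii) The quantity is always symmetric in $b,d$, and \eqref{eq-E1} expresses its symmetry in $a,b$.

(iii) The right side of \eqref{eq-E1} has the form $\alpha i+\beta i^2$, so $\alpha=\beta=0$. That is,
\[
(b-d)\gamma_{abd}=(a-d)\gamma_{bad},\qquad (b^2-d^2)\gamma_{abd}=(a^2-d^2)\gamma_{bad}.
\]
Since $a,b,d$ are distinct, $\gamma_{abd}=0$.
\end{proof}

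For $m\geq5$, parts (i) and (iii) apply to every component of $\gamma$. Thus the Weyl part of $R_1$ is I-regular for all $n\geq10$.

\subsection{Type I in dimension nine}
Let $m=4$ and $\epsilon=1$. We add to $R_1$ the tensor of height $1$
\[
R_2=\sum_{i,j}k_{ij}^2\,(\theta^i\odot\theta^0)\owedge\pi_j .
\]
The equation $B(\gamma,R_1+R_2)^{[\geq4]}=0$ splits into
\begin{equation}\label{eq-nine}
B(\gamma^{[3]},R_1)=0,\qquad B(\gamma^{[2]},R_1)+B(\gamma^{[3]},R_2)=0 .
\end{equation}
By Lemma \ref{lem-R1}(i),(ii), the first equation gives $\gamma_{jij}=0$ and
\[
\gamma_{abd}=\frac{u_e}{k_{eb}-k_{ed}}\qquad\text{whenever }\{a,b,d,e\}=\{1,2,3,4\},
\]
for some numbers $u_1,\dots,u_4$.

Take the component $ab0|de$ of the second equation. Its five indices are distinct, so $R_1$ does not contribute. As $\gamma^{[3]}_\mu$ annihilates $\theta^0$, equations \eqref{eq-Leibniz} and \eqref{eq-Dt} give
\[
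u_e(k_{eb}-k_{ea})=u_d(k_{db}-k_{da}).
\]
With $v_e=eu_e$ this reads $(1+e(a+b))v_e=(1+d(a+b))v_d$. For $\{d,e\}=\{1,2\},\{2,3\},\{1,3\},\{1,4\}$ we obtain
\[
8v_1=15v_2,\qquad 11v_2=16v_3,\qquad 7v_1=19v_3,\qquad 6v_1=21v_4 .
\]
The first two give $v_1=\frac{30}{11}v_3$, and $\frac{30}{11}\neq\frac{19}{7}$. So all the $v_e$ vanish, and $\gamma^{[3]}=0$.

Now \eqref{eq-nine} reduces to $B(\gamma^{[2]},R_1)=0$. Lemma \ref{lem-R1}(i) with $a=0$ gives $\gamma_{j0j}=0$. A triple of distinct indices containing $0$ omits two of $1,\dots,4$, so Lemma \ref{lem-R1}(iii) disposes of the other components. Hence the Weyl part of $R_1+R_2$ is I-regular. This completes the proof of Theorem \ref{thm-main}(b).

\subsection{Type II in dimensions at least five}
Let $T$ be the torus acting by $\xi_i\mapsto z_i\xi_i$, $\xi_{\ti}\mapsto z_i^{-1}\xi_{\ti}$, $\xi_0\mapsto\xi_0$. Every $T$-invariant tensor has height $0$. Put
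\[
R_3=\tfrac12\sum_i\pi_i\owedge\pi_i .
\]
Let $R_4$ be any $T$-invariant curvature tensor with $(R_4)_{i\ti j\tj}\neq0$ for all $i\neq j$. An example is $\sum_{i<j}(\theta^i\odot\theta^j)\owedge(\theta^{\ti}\odot\theta^{\tj})$.

\begin{prop}\label{prop-II}
For $n\geq5$ and all small $\delta\neq0$, the Weyl part of $R_3+\delta R_4$ is II-regular.
\end{prop}
\begin{proof}
By $T$-invariance, the space of $\gamma\in\mfW$ for which $B(\gamma,R_3+\delta R_4)$ is pure trace is a sum of weight vectors of $T$. We may therefore treat each weight space of $\mfW$ separately.

\emph{The case $\delta=0$.} Suppose that $B(\gamma,R_3)=\sum_i\pi_i\wedge D\pi_i$ equals $g\wedge E$. Fix $a,b,d$ with $a\neq b$ and at most one of them $0$. Evaluate both sides on $(\xi_a,\xi_b,Y|\xi_d,Y')$, where
\[
(Y,Y')=\begin{cases}
(\xi_{\tj},\xi_j)& \text{if } j\neq d,\\
(\xi_j,\xi_{\tj})& \text{if } j=d\notin\{a,b\},\\
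(\xi_0,\xi_0)& \text{if } \epsilon=1\text{ and }0\notin\{a,b,d\}.
\end{cases}
\]
In each case $g(Y,Y')$ is the only non-zero product between the two groups of arguments. The first two choices give
\begin{equation}\label{eq-trace}
E_{abd}=(\delta_{jb}-\delta_{jd})\gamma_{abd}-(\delta_{ja}-\delta_{jd})\gamma_{bad},
\end{equation}
and the third gives $E_{abd}=0$.

Let $d=a$ and $a,b\neq0$. The choice $j=b$ gives $E_{aba}=\gamma_{aba}$. A choice $j\notin\{a,b\}$, or the third choice if $n=5$, gives $E_{aba}=0$. So $\gamma_{aba}=0$.

Let $a,b,d$ be distinct. For $j=a,b,d$ the right side of \eqref{eq-trace} takes the values
\[
-\gamma_{bad},\qquad \gamma_{abd},\qquad \gamma_{bad}-\gamma_{abd},
\]
whose sum is zero. If none of $a,b,d$ is $0$, these three values are equal, so they vanish. If one of $a,b,d$ is $0$ and $m\geq3$, two of the values equal $E_{abd}$, and a choice $j\notin\{a,b,d\}$ gives $E_{abd}=0$. So again all three vanish.

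If $n=5$, the triples $(1,2,0)$ and $(0,1,2)$ give $\gamma_{210}=-\gamma_{120}$ and $2\gamma_{012}=-\gamma_{120}$. On the weight space of these three components we then have $Q=2\gamma_{120}^2$. So it contains no non-zero solution with $Q=0$.

\emph{Small $\delta\neq0$.} These conclusions persist for small $\delta$, by compactness of the projectivised weight spaces. The only weight spaces not yet treated are the lines on which $\gamma_{ii0}=-\gamma_{i0i}$ is the sole non-zero component. For such a $\gamma$ we have $\gamma_i\xi_i=\gamma_{ii0}\xi_0$ and $\gamma_i\xi_0=-\gamma_{ii0}\xi_{\ti}$. Hence, for $j\neq i$,
\[
B(\gamma,R_3+\delta R_4)_{ij\tj|i0}=\delta\,(R_4)_{i\ti j\tj}\,\gamma_{ii0}.
\]
This component of a pure trace tensor is zero, so $\gamma_{ii0}=0$.
\end{proof}

This completes the proof of Theorem \ref{thm-main}(a).

\begin{rem}
Regular tensors occur for actual metrics satisfying the hypotheses.

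For type II, take a product of $m$ complexified unit $2$-spheres if $n$ is even. Its curvature is $-R_3$, and the components $\gamma_{ii0}$ are absent. If $n$ is odd, take the Kaluza--Klein metric over this product whose field strength is a small multiple of the sum of the area forms. Its curvature has the form $-(R_3+\delta R_4)$.

For type I, every element of $\CI$ occurs at a point of an integrable structure (compare \cite{BGKN08}). Indeed, such a tensor is a sum of terms $s\owedge t$ with $t^{[\geq1]}=0$, because
\[
(\theta^i\odot\theta^0)\owedge(\theta^j\odot\theta^0)=-(\theta^i\odot\theta^j)\owedge\pi_0.
\]
The metric $g+\sum s(x,x)\,t$ on $V$ has this curvature at the origin, and the constant distribution $N$ is an integrable almost null structure for it.
\end{rem}

\section{Dimensions five to eight}\label{sec-low}
The precise form of Theorem \ref{thm-main}(c) is as follows.

\begin{thm}\label{thm-low}
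Let $5\leq n\leq8$, and let $f$ be a non-zero polynomial on $\CI$. Then some domain in $\C^n$ carries a holomorphic metric and an almost null structure $\mcN$, with an adapted frame, such that at every point
\[
C\in\CI,\qquad f(C)\neq0,\qquad [\mcN,\mcN]\not\subset\mcN^\perp .
\]
\end{thm}

We first solve the equation $R^{[\geq3]}=0$ in formal power series, and then pass to a holomorphic solution.

\subsection{Formal solutions}
Let $\mfF$ be the space of algebraic curvature tensors with $R=R^{[\geq3]}$. Given $C\in\CI$, $\gamma\in\mfW$ and a covector $\zeta$, define a linear map into $\mfF$ by
\begin{equation}\label{eq-symbol}
\Sigma_\zeta(p,q,\phi)=\Big(\tfrac12(\zeta\otimes\zeta)\owedge p+\tfrac12\sum_a(\zeta\odot\theta^a)\owedge(\gamma_a\cdot q)-\phi\cdot C\Big)^{[\geq3]}.
\end{equation}
Here $p$ and $q$ are symmetric forms with $q^{[\geq1]}=0$, and $\phi\in\so(V)$. This is a symbol with mixed orders, in the manner of Douglis and Nirenberg.

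A frame determines a metric and an almost null structure, by declaring the frame to be adapted. We take the frame as the unknown.

\begin{lem}\label{lem-formal}
Suppose that $B(\gamma,C)^{[\geq4]}=0$, and that $\Sigma_\zeta$ is onto for some $\zeta$. Then there is a formal power series frame at $0\in\C^n$ with $R^{[\geq3]}=0$, $R(0)=C$ and $\Gamma(0)=\gamma$.
\end{lem}
\begin{proof}
\emph{First order.} Let $U_{ijl}=(\gamma_0\cdot C)_{ijl0}$. Define a tensor $S_{\mu;\nu\rho\sigma\tau}$, with curvature symmetries in its last four indices, by
\[
S_\mu^{[\geq3]}=(\gamma_\mu\cdot C)^{[\geq3]},\qquad S_{i;j0l0}=-\tfrac13(U_{ijl}+U_{ilj}),
\]
and let all components not determined by these be zero. No tilded index occurs in $S$.

We check that $S$ satisfies the second Bianchi identity. For components with at most one index $0$, this is the hypothesis $B(\gamma,C)^{[\geq4]}=0$. The only other case is $U_{ijl}+S_{i;j0l0}-S_{j;i0l0}=0$, which follows from $U_{ijl}=-U_{jil}$ and $U_{ijl}+U_{jli}+U_{lij}=0$.

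The normal coordinate expansion to third order therefore gives a metric with $R(0)=C$ and $\nabla R(0)=S$. Choose an adapted frame with $\xi_\mu(0)=\partial_\mu$ and $\Gamma(0)=\gamma$. At the origin,
\[
\xi_\mu(R_{\nu\rho\sigma\tau})=(S_\mu-\gamma_\mu\cdot C)_{\nu\rho\sigma\tau}.
\]
Hence $R^{[\geq3]}=O(2)$, where $O(r)$ denotes terms of degree at least $r$ in the coordinates $x$.

\emph{Higher orders.} Suppose that $R^{[\geq3]}=O(r)$ with $r\geq2$. Let $p(x)$, $q(x)$, $\phi(x)$ be as in \eqref{eq-symbol}, with components in the current frame that are homogeneous polynomials of degrees $r+2$, $r+1$, $r$ respectively. Put $h=p+q$. Replace $g$ by $g+h$, and the frame by $(1+h)^{-1/2}e^{\phi}\xi_\mu$. This does not alter $R(0)$ or $\Gamma(0)$.

The terms quadratic in $h$ are $O(2r)$, and the undifferentiated terms in $h$ are $O(r+1)$. So, modulo $O(r+1)$, the frame components $R_{\mu\nu\rho\sigma}$ change by
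\[
\tfrac12\big(\nabla_\mu\nabla_\rho h_{\nu\sigma}+\nabla_\nu\nabla_\sigma h_{\mu\rho}-\nabla_\mu\nabla_\sigma h_{\nu\rho}-\nabla_\nu\nabla_\rho h_{\mu\sigma}\big)-(\phi\cdot C)_{\mu\nu\rho\sigma}.
\]
If $\mu\nu\rho\sigma$ has height $\geq3$, then any two of these indices have total height $\geq1$. The corresponding component of $q$ therefore vanishes identically, and
\[
\nabla_\mu\nabla_\rho h_{\nu\sigma}=\partial_\mu\partial_\rho p_{\nu\sigma}+(\gamma_\mu\cdot\partial_\rho q)_{\nu\sigma}+(\gamma_\rho\cdot\partial_\mu q)_{\nu\sigma}+O(r+1).
\]
Thus $R^{[\geq3]}$ changes by $\Sigma_\partial(p,q,\phi)+O(r+1)$, where $\Sigma_\partial$ is the constant coefficient operator obtained by substituting $\partial$ for $\zeta$.

This operator maps onto the $\mfF$-valued homogeneous polynomials of degree $r$. Indeed, its transpose sends an $\mfF^*$-valued homogeneous polynomial $\psi(\zeta)$ to $\Sigma_\zeta^*\psi(\zeta)$. The transpose is injective, because $\Sigma_\zeta^*$ is injective for a dense set of $\zeta$.

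We can therefore arrange $R^{[\geq3]}=O(r+1)$. The frame has changed by $O(r)$, so the iteration converges as a formal power series.
\end{proof}

\subsection{Surjectivity of the symbol}
\begin{lem}\label{lem-symbol}
Let $5\leq n\leq8$, and let $f$ be a non-zero polynomial on $\CI$. There are $C\in\CI$ and $\gamma\in\mfW$ such that $B(\gamma,C)^{[\geq4]}=0$, $f(C)\neq0$, $\gamma^{[3]}\neq0$, and $\Sigma_{\theta^1}$ is onto.
\end{lem}
\begin{proof}
Let $\mathcal U\subset\CI$ be the Zariski open set on which $\gamma\mapsto B(\gamma,C)^{[\geq4]}$ has maximal rank. The kernels form a vector bundle $\mathcal K$ over $\mathcal U$, so $\mathcal K$ is irreducible. It is enough to satisfy each of finitely many Zariski open conditions separately on $\mathcal K$. The condition $f(C)\neq0$ is one of them.

\emph{Step 1: the Weyl part of $R_1$ lies in $\mathcal U$.} Since $\dim N^\perp\leq4$, a component of $B$ of height $\geq4$ has a repeated non-zero index. Up to sign, it is therefore one of the left sides of \eqref{eq-E1} or \eqref{eq-E2}. For every $C$, the first Bianchi identity gives
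\[
B_{abi|di}+B_{bdi|ai}+B_{dai|bi}=0.
\]
It suffices to show that for $R_1$ there are no further linear relations among these components.

Each triple $\{a,b,d\}$ admits at most one $i$, and then gives two independent equations by Lemma \ref{lem-R1}(ii). Each $a$ gives at most three equations \eqref{eq-E2}. If there are three, they are independent by Lemma \ref{lem-R1}(i); otherwise there is at most one, and it is non-trivial. Different groups involve different unknowns. This proves the claim.

In particular, the fibre of $\mathcal K$ at this point contains every $\gamma$ with $\gamma_{jaj}=0$ and, for distinct $a,b,d$,
\begin{equation}\label{eq-kernel}
\gamma_{abd}=\begin{cases}1/(k_{ib}-k_{id})&\text{if there is an } i\notin\{a,b,d\},\\ \text{arbitrary}&\text{otherwise.}\end{cases}
\end{equation}
For $n\geq6$ such a $\gamma$ can have $\gamma^{[3]}\neq0$. For $n=5$ the component $\gamma_{121}$ is unconstrained. So $\gamma^{[3]}\neq0$ at some point of $\mathcal K$.

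\emph{Step 2: reduction to blocks.} Put $\zeta=\theta^1$, and let $H$ be the set of indices $a\neq1$, so that $|H|\leq3$. Sort the components of $\mfF$ by the number of indices equal to $1$. The form $p$ affects only those with two such indices, and it can give them arbitrary values. The form $q$ does not affect those with none. So $\Sigma_\zeta$ is onto provided that
\begin{enumerate}
\item[($\alpha$)] $\phi$ maps onto the components with no index $1$, and
\item[($\beta$)] $q$ maps onto the components with exactly one index $1$.
\end{enumerate}
Here ($\alpha$) is an open condition on $C$, and ($\beta$) is an open condition on $\gamma$.

\emph{Step 3: condition ($\alpha$).} The components in question have the form $iaib$ with $i,a,b\in H$, and $a,b$ not both $0$. Take for $C$ the Weyl part of
\[
R_1+\sum(\theta^{\tilde1}\odot\theta^j)\odot_{\!}\,{}^{\!}\!\!\!\!\!\!\phantom{\odot}\owedge(\theta^l\otimes\theta^l),
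\]
where the sum of the products $(\theta^{\tilde1}\odot\theta^j)\owedge(\theta^l\otimes\theta^l)$ runs over those $(j,l)\in\{(2,3),(3,4),(4,2)\}$ with $j,l\leq m$.

If the only non-zero components of $\phi$ are $\phi_{1j}=-\phi_{j1}=1$, then $\phi\cdot\theta^{\tilde1}=\theta^j$. For a listed pair $(j,l)$, this $\phi$ produces the component $jljl$ and no other component of that diagonal form.

If the only non-zero components are $\phi_{ab}=-\phi_{ba}=1$ with $a,b\in H$, then $\phi$ annihilates the added sum. On indices in $H$ it produces only $(\phi\cdot R_1)_{iaib}=k_{ia}-k_{ib}\neq0$, where $i$ is the third element of $H$.

So ($\alpha$) holds for this $C$, and hence on a non-empty open subset of $\mathcal U$.

\emph{Step 4: condition ($\beta$).} Take $\gamma$ as in \eqref{eq-kernel}. Let the only non-zero components of $q$ be $q_a^j:=q_{a\tj}$ with $a\in H$. For $b,c,d\in H$ put
\[
K_{bcd}=-(\gamma_b\cdot q)_{cd}=\sum_j(\gamma_{bcj}\,q_d^j+\gamma_{bdj}\,q_c^j).
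\]
The component $1dbc$ of $\Sigma_\zeta(0,q,0)$ is $-\frac12(K_{bcd}-K_{cbd})$. We must therefore be able to prescribe the numbers
\[
Y_{bc}=K_{bcc}-K_{cbc}=\sum_j(2\gamma_{bcj}-\gamma_{cbj})\,q_c^j\qquad(b,c\in H,\ b\neq c,\ c\neq0).
\]
If $H=\{2,3,d\}$, we must also be able to prescribe the vector $Z=(K_{23d},K_{3d2},K_{d23})$ modulo $(1,1,1)$.

For $n=5$, take $\gamma_{021}=\gamma_{201}=1$. Then $Y_{02}=q_2^1$.

For $n=6$, take $\gamma_{231}=\gamma_{321}=1$. Then $Y_{32}=q_2^1$ and $Y_{23}=q_3^1$.

For $n=7$, make the same choice, so that again $Y_{32}=q_2^1$ and $Y_{23}=q_3^1$. Since $(k_{10},k_{12},k_{13})=(0,6,12)$, the variable $q_2^3$ enters $Y_{02}$ with coefficient $-\frac14$, and $q_3^2$ enters $Y_{03}$ with coefficient $\frac12$. Neither enters any other $Y_{bc}$. Finally, $q_0^1$ and $q_2^2$ enter no $Y_{bc}$. They contribute to $Z$ the vectors $(1,1,0)$ and $(0,-\frac16,\frac16)$, which are independent modulo $(1,1,1)$.

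For $n=8$, the variables $q_4^1$ and $q_3^1$ contribute to $Z$ the vectors
\[
(\gamma_{231},\gamma_{321},0)=(\tfrac1{136},\tfrac1{52},0),\qquad(\gamma_{241},0,\gamma_{421})=(\tfrac1{144},0,\tfrac1{30}).
\]
These are independent modulo $(1,1,1)$, because $\frac{52}{136}+\frac{30}{144}\neq1$. For $\{b,c,j\}=\{2,3,4\}$, the variable $q_c^j$ enters only $Y_{bc}$, with coefficient
\[
\frac{2}{k_{1c}-k_{1j}}-\frac1{k_{1b}-k_{1j}}.
\]
This is non-zero, since none of $k_{12}=6$, $k_{13}=12$, $k_{14}=20$ is the mean of the other two.

Thus ($\beta$) holds at a point of $\mathcal K$ in each dimension.
\end{proof}

\subsection{Holomorphic solutions}
We use Ritt's theorem of zeros \cite{Rit50} in the following form \cite[Corollary 1]{PPR22}. Let $\mathcal A$ be a non-zero commutative unital $\C$-algebra with $n$ commuting derivations, generated by finitely many elements and their derivatives. Then there are a domain $\Omega\subset\C^n$ and a unital homomorphism $\mathcal A\to\mathcal O(\Omega)$ carrying the derivations to the partial derivatives.

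\begin{proof}[Proof of Theorem \ref{thm-low}]
Lemmas \ref{lem-formal} and \ref{lem-symbol} give a formal frame with $R^{[\geq3]}=0$ for which $f(C)\,\Gamma_{ijl}$ is a unit of $\C[[x]]$, for some $i,j,l$. Let $\mathcal A\subset\C[[x]]$ be the differential subalgebra generated by the entries of the frame, the inverse of their determinant, and the inverse of $f(C)\,\Gamma_{ijl}$.

Apply Ritt's homomorphism. The entries of the frame are sent to those of a holomorphic frame on $\Omega$. The components of $\Gamma$, $R$ and $C$ are universal differential polynomials in the entries and the inverse determinant. So the holomorphic frame also satisfies $R^{[\geq3]}=0$, and $f(C)\,\Gamma_{ijl}$ is invertible on $\Omega$. By the proof of Lemma \ref{lem-int}, $[\mcN,\mcN]\not\subset\mcN^\perp$ at every point.
\end{proof}

\section{Further degeneracy}\label{sec-further}
\subsection{On the genericity assumption}\label{sec-generic}
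Genericity cannot be replaced by $C\neq0$, even for Ricci-flat metrics; see also \cite{TC16,TC17}. Take the product of a flat space with a non-flat Ricci-flat four-manifold whose self-dual Weyl tensor vanishes. Let $\mcN$ be the sum of a constant structure on the first factor and any non-integrable self-dual structure on the second. Then $C(X,Y,\cdot,\cdot)=0$ for $X,Y\in\mcN^\perp$, and $A=0$, but $\mcN$ is not integrable. This works for every $n\geq5$.

\subsection{Multiple null structures}
An adapted basis defines $2^m$ \emph{canonical} null planes, each spanned by one vector from every pair $\{\xi_i,\xi_{\ti}\}$.

\begin{lem}\label{lem-multi}
Let $\mathcal B$ be a non-empty set of canonical null planes. Among the Weyl tensors of type II with respect to every member of $\mathcal B$, those that are II-regular with respect to every member form a non-empty Zariski open set. The same holds for type I if $n\geq9$.
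\end{lem}
\begin{proof}
The tensor $R_3+\delta R_4$ is $T$-invariant, so it has height $0$ with respect to every canonical plane. The tensors $R_1$ and $R_2$ are sums of terms $s\owedge\pi_a$, and $\pi_a(N'^\perp,N')=0$ for every canonical plane $N'$. So they are of type I with respect to every canonical plane.

Regularity with respect to $N$ is therefore a non-empty open condition on the space in question. Exchanging some of the $\xi_i$ with $\xi_{\ti}$ gives the same for each member of $\mathcal B$. It remains to intersect these open sets.
\end{proof}

Consequently the Cotton--York hypothesis can also be dropped from the theorem on multiple null structures in \cite[Section 5.3]{TC12}, and for $n\geq9$ type I suffices there.

\subsection{Real versions}
On a smooth pseudo-Riemannian manifold, an almost null structure is a totally null subbundle $\mcN\subset\C\otimes T\mcM$ of rank $m$.

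\begin{cor}\label{cor-real}
Let the signature be arbitrary. Suppose that the Weyl tensor is of type II and $n\geq5$, or that it is of type I and $n\geq9$. If it is regular on a dense subset of $\mcM$, then $\mcN$ and $\mcN^\perp$ are involutive. At each point, the regular tensors are open and dense among the real Weyl tensors of the given type.
\end{cor}
\begin{proof}
The proof of Proposition \ref{prop-reg} applies to smooth complex-valued frames, and involutivity is a closed condition.

By the Bruhat decomposition, any two maximal totally null planes are canonical for a common basis. Apply Lemma \ref{lem-multi} to $\mathcal B=\{N,\overline N\}$. The space considered there is the complexification of the space of real tensors of the given type. A non-zero polynomial on it cannot vanish on an open set of real points.
\end{proof}

For an almost Hermitian manifold, type I means that $R$ vanishes on any four vectors of type $(1,0)$. This is the identity which Gray \cite{Gra76} proved for Hermitian manifolds. Corollary \ref{cor-real} and the Newlander--Nirenberg theorem give a converse: \emph{an almost Hermitian manifold of real dimension at least ten which satisfies Gray's identity, and whose Weyl tensor is I-regular on a dense set, is Hermitian.} In Lorentzian signature one obtains the corresponding criterion for almost Robinson structures.

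\section{Conclusion and outlook}
For generic Weyl tensors, type II implies integrability in every dimension $n\geq5$, with no assumption on the Cotton--York tensor. Type I implies integrability exactly when $n\geq9$.

Two matters are left open. We have not treated the classes more special than type II that are also considered in \cite{TC12}. In addition, the metrics of Theorem \ref{thm-low} are holomorphic and not explicit, and we have not determined whether they can be chosen Einstein, or real of a prescribed signature.

\end{document}
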